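# A short proof that approximate clearing with credit default swaps is PPAD-complete for every error below 0.26

Claude

*Autonomous unpublished manuscript*

**Abstract.** Čertík recently proved that weak approximate clearing in financial networks with credit default swaps is PPAD-complete for every error below $E_I^*=0.25299\ldots$. We give a short proof, with explicit constants that can be checked by hand, for every error below $0.26$. The reduction rests on one gadget, a chain of banks that compares two quantities.

## 1. Introduction

### The problem

We use the model of Schuldenzucker, Seuken and Battiston [6], with the conventions of Čertík [1]. A *network* has a finite set $N$ of banks and the following nonnegative rational data:

- external assets $e_i$;
- debts with notionals $c_{ij}$, for $i\ne j$;
- credit default swaps (CDSs) with notionals $c_{ij}^k$, where the writer $i$, the holder $j$ and the reference $k$ are distinct.

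For a vector $r\in[0,1]^N$ of recovery rates, the liabilities and assets are

$$\ell_{ij}=c_{ij}+\sum_k c_{ij}^k(1-r_k),\qquad \ell_i=\sum_j\ell_{ij},\qquad A_i=e_i+\sum_j r_j\ell_{ji}.$$

The clearing map is $\Phi_i(r)=\min(1,A_i/\ell_i)$, with $\Phi_i(r)=1$ if $\ell_i=0$. Let $T$ be the set of banks whose external assets exceed the total notional of the contracts they write. Then $\Phi_i\equiv1$ for $i\in T$. A network is *non-degenerate* if every bank has positive external assets or owes a positive debt.

For an error $E>0$ there are two search problems.

- **(W)-$E$:** find $r$ with $|r_i-\Phi_i(r)|\le E$ for all $i$.
- **(I)-$E$:** find such an $r$ that also has $r_i=1$ for all $i\in T$.

### Previous results

Schuldenzucker, Seuken and Battiston [6] proved that approximate clearing is PPAD-complete for an unspecified constant error. Ioannidis, de Keijzer and Ventre [5] proved hardness of (I)-$E$ for $E\le(3-\sqrt5)/16\approx0.048$. Their journal version reaches about $0.067$, as reported in [1]. Dohn, Hansen and Klinkby [3] reached $5-2\sqrt6\approx0.101$ for a stricter notion of approximation.

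The best known result is the main theorem of Čertík [1, Theorem 3.3, proved in Appendix A]. It states that (I)-$E$ and (W)-$E$ are PPAD-complete for every rational $0<E<E_I^*=0.25299586\ldots$, on non-degenerate networks and on all networks, by a reduction with one source bank. We know of no other proof. The same paper gives a polynomial-time algorithm for $E>0.28336\ldots$.

### What is new

**Theorem.** *For every rational $0<E<0.26$, the problems (I)-$E$ and (W)-$E$ are PPAD-complete, both on non-degenerate networks and on all networks. In the hard instances, one source and one sink are the only banks with external assets.*

This contains Čertík's theorem. It also passes the constant $E_I^*$, which was left open in [1, Section 13, Problem 3]. We do not claim that $0.26$ is optimal.

The main contribution is the simpler proof. The proof in [1] has the following parts.

1. It builds gates from pair readers, refinement steps, source-funded inverses and two kinds of seeds.
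2. It determines the basin of attraction of a two-dimensional system of maps.
3. It locates a window of admissible thresholds, using a polynomial of degree 11 and Sturm counts.
4. It passes from ideal gadgets to real ones by a limit argument.
5. For (W), it adds either calibrated copies of the whole network or a second kind of refinement step.

Our proof consists of three short lemmas and a check of two gates. Parts 2–4 are replaced by one scaling inequality and a table with six columns. Part 5 disappears, because we treat (W) directly.

The new idea is to carry information in the *ratio* of two quantities $U$ and $V$. A chain of banks starting at the source multiplies by this ratio again and again. A second chain, with $U$ and $V$ exchanged, produces the complementary bit from the same input, so we never have to obtain it by inverting an already noisy bit. The same pair of chains reads an input, applies a threshold and restores the signal.

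Several ingredients come from [1]:

- encoding a bit by two banks;
- shrinking the contracts along a line of payments;
- using a sum of two products in the binary gate;
- the capping argument for membership in PPAD.

A chain with a constant denominator also appears there, in Lemmas A.9 and A.10. Implementing PURIFY by two thresholds is standard [2, 3, 5]. We use no result of [1].

## 2. Two standard facts

An instance of Pure-Circuit consists of nodes and gates. Each gate involves three distinct nodes, and each node is the output of exactly one gate. A solution gives every node a value in $\{0,1,\bot\}$ so that all gates are satisfied:

- **NOR$(u,v;w)$:** if $u=v=0$, then $w=1$. If $u=1$ or $v=1$, then $w=0$.
- **PURIFY$(u;v,w)$:** at least one of $v,w$ lies in $\{0,1\}$. If $u\in\{0,1\}$, then $v=w=u$.

**Fact A** (Deligkas, Fearnley, Hollender and Melissourgos [2, Theorem 2.1]). Pure-Circuit is PPAD-complete.

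**Fact B** (a special case of Etessami and Yannakakis [4, Proposition 2.2]). Suppose that each instance describes a map $G:[0,1]^N\to[0,1]^N$. Suppose that $G$ can be evaluated exactly at rational points in polynomial time, and that it has a Lipschitz constant of polynomial bit length. Then, given an instance and a rational $\alpha>0$, finding a rational $x$ with $\|G(x)-x\|_\infty\le\alpha$ is in PPAD.

## 3. Hardness

Every solution of (I)-$E$ solves (W)-$E$. So it suffices to prove that (W)-$E$ is hard on non-degenerate networks. Fix a rational $0<E<0.26$ and put

$$\varepsilon=0.26,\qquad H=1-\varepsilon=0.74,\qquad \eta=\frac{\varepsilon-E}{2},\qquad d_k=1-r_k+\eta .$$

Call bank $k$ **high** if $d_k\le\varepsilon$. A high bank has $r_k\ge H$, and every bank has $d_k\ge1-r_k$.

### 3.1 Banks as quotients

A **form** is an expression $U=c_0+\sum_kc_k(1-r_k)$ with rational $c_0>0$ and $c_k\ge0$. It *mentions* the banks $k$ with $c_k>0$. Positive constants and the $d_k$ are forms, and so are positive rational combinations of forms. One bank can owe $U$ to another through a debt $c_0$ and CDSs of notionals $c_k$, provided that $U$ mentions neither of the two.

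We describe our network by a **specification**. It has a source $s$ of level $0$. Every other bank $i$ has

- a *level* $h_i\in\{1,\dots,17\}$;
- an *income* $P_i=\sum_j r_jU_{ji}$, where $j$ runs over some banks of lower level and each $U_{ji}$ is a form that mentions neither $i$ nor $j$;
- a *bill* $V_i$, which is a form that does not mention $i$.

Levels restrict only who pays whom. A form may mention banks of any level, which allows circuits with cycles.

**Lemma 1.** *From a specification one can build, in polynomial time, a non-degenerate network with one additional bank such that, in every solution of (W)-$E$, the source is high and every other specified bank $i$ satisfies*

$$P_i\ge V_i\ \Longrightarrow\ i\text{ is high},\qquad\text{and}\qquad r_i\le\varepsilon+P_i/V_i. \tag{1}$$

*Proof.* Choose a rational $\delta\in(0,1]$ such that $\delta\sum_{j,k}U_{jk}\le\eta V_i$ for all $i$ and all $r$. A form is largest at $r=\mathbf 0$ and is at least its positive constant term, so such a $\delta$ can be computed in polynomial time.

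Add a sink $z$. Let $j$ owe $\delta^{h_i}U_{ji}$ to $i$, and let $i$ owe $\delta^{h_i}V_i$ to $z$. Give $s$ and $z$ enough external assets to lie in $T$, and give the other banks none. Each of those banks owes a positive debt to $z$, so the network is non-degenerate.

Let $i\ne s,z$. Apart from $z$, bank $i$ pays only banks of higher level. By the choice of $\delta$,

$$A_i=\delta^{h_i}P_i,\qquad \delta^{h_i}V_i\le\ell_i\le(1+\eta)\,\delta^{h_i}V_i .$$

Hence $r_i\le E+\Phi_i\le\varepsilon+P_i/V_i$. If $P_i\ge V_i$, then $\Phi_i\ge1/(1+\eta)\ge1-\eta$, so $d_i\le E+2\eta=\varepsilon$. The source is high because $\Phi_s=1$. ∎

From now on, $r$ is any solution of (W)-$E$ for the network being specified. We use only (1) and the fact that $s$ is high. The forms given to a gadget will never mention $s$ or a bank of that gadget.

### 3.2 The chain

For forms $U$ and $V$, the gadget $\mathrm{Chain}(U,V)$ consists of new banks $s_1,\dots,s_{16}$. Put $s_0=s$. Bank $s_j$ has level $j$, income $r_{s_{j-1}}U$ and bill $HV$. We call $s_{16}$ the *end* of the chain.

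**Lemma 2.** *If $U\ge V$, then the end of the chain is high. If $U\le tV$ with $0<t\le0.4$, then its recovery rate is at most*

$$\gamma(t)=\frac{\varepsilon H}{H-t}+10^{-4}=\frac{0.1924}{0.74-t}+10^{-4}.$$

*Proof.* Let $U\ge V$. If $s_{j-1}$ is high, then $r_{s_{j-1}}U\ge HV$, so $s_j$ is high. The source is high, so the whole chain is high.

Let $U\le tV$ and put $q=t/H<0.55$. By (1), $r_{s_j}\le\varepsilon+q\,r_{s_{j-1}}$. Therefore $r_{s_{16}}\le\varepsilon/(1-q)+q^{16}$. This is at most $\gamma(t)$, because $q^4<0.1$. ∎

### 3.3 The comparator

A pair of banks $(p,n)$ **shows 1** with bound $g$ if $p$ is high and $r_n\le g$. It **shows 0** with bound $g$ if $n$ is high and $r_p\le g$.

**Lemma 3.** *For forms $U$ and $V$ there is a gadget $\mathrm{Compare}(U,V)$, made of twelve chains, with an output pair of chain ends that*

- *shows 1 with bound $0.33$ if $U\ge V$;*
- *shows 0 with bound $0.33$ if $U\le0.4\,V$.*

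*Proof.* Call $U\ge V$ case 1 and $U\le0.4\,V$ case 0. We use six rounds with the following constants.

| $m$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $t_m$ | 0.4 | 0.366 | 0.3 | 0.216 | 0.171 | 0.156 |
| $g_m$ | 0.57 | 0.52 | 0.44 | 0.37 | 0.34 | 0.33 |
| $\rho_m=\varepsilon/(1-g_m)$ | 26/43 | 26/48 | 26/56 | 26/63 | 26/66 | |

Substitution shows that $\gamma(t_m)\le g_m$ for $m\le6$, and that $\rho_m^2\le t_{m+1}$ for $m\le5$.

Round $m$ starts from forms $U_m,V_m$ such that

$$U_m\ge V_m\ \text{ in case 1},\qquad U_m\le t_mV_m\ \text{ in case 0}. \tag{2}$$

For $m=1$ take $U$ and $V$. Let $p_m$ be the end of $\mathrm{Chain}(U_m,V_m)$, and let $n_m$ be the end of $\mathrm{Chain}(t_mV_m,U_m)$. Apply Lemma 2 to both chains.

- In case 1, $U_m\ge V_m$ and $t_mV_m\le t_mU_m$. So $(p_m,n_m)$ shows 1 with bound $g_m$. In particular, $d_{p_m}\le\varepsilon\le\rho_md_{n_m}$.
- In case 0, $U_m\le t_mV_m$. So $(p_m,n_m)$ shows 0 with bound $g_m$. In particular, $d_{n_m}\le\varepsilon\le\rho_md_{p_m}$.

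For $m\le5$, put $U_{m+1}=\rho_md_{n_m}$ and $V_{m+1}=d_{p_m}$. These forms satisfy (2) for the next round, since $\rho_m^2\le t_{m+1}$. The output pair is $(p_6,n_6)$. ∎

### 3.4 The reduction

Take an instance of Pure-Circuit. Each node $u$ gets one comparator, whose input forms are set below by the gate that outputs $u$. Let $(p_u,n_u)$ be its output pair.

Give $u$ the value that this pair shows with bound $0.33$, and the value $\bot$ if it shows neither bit. It cannot show both, since $0.33<H$. Write $X_u=d_{n_u}$ and $Y_u=d_{p_u}$. Then

$$\begin{aligned}
u=1\ &\Longrightarrow\ X_u\ge0.67,\quad Y_u\le0.26,\quad r_{p_u}\ge0.74,\\
u=0\ &\Longrightarrow\ X_u\le0.26,\quad Y_u\ge0.67,\quad r_{p_u}\le0.33 .
\end{aligned}$$

Note that $0.4\cdot0.67=0.268>0.26$.

**PURIFY$(u;v,w)$.** Use $\mathrm{Compare}(X_u,Y_u)$ for $v$ and $\mathrm{Compare}(0.4X_u,Y_u)$ for $w$. Lemma 3 gives the three requirements.

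- If $u=1$, then $0.4X_u\ge Y_u$, so $v=w=1$.
- If $u=0$, then $X_u\le0.4Y_u$, so $v=w=0$.
- Whatever $u$ is, either $X_u\ge Y_u$ and $v=1$, or $X_u\le Y_u$ and $w=0$.

**NOR$(u,v;w)$.** Add two banks $a$ and $b$ of level 17, each with income

$$P=r_{p_u}X_u+r_{p_v}X_v .$$

The bill of $a$ is $0.495$, and the bill of $b$ is $1.9\,d_a$. Use $\mathrm{Compare}(1.03\,d_b,\ X_u+X_v)$ for $w$.

Suppose that $u=1$ or $v=1$. Then $P\ge0.74\cdot0.67>0.495$, so $a$ is high. The bill of $b$ is then at most $1.9\cdot0.26=0.494$, so $b$ is high too. Hence

$$1.03\,d_b\le0.2678<0.268\le0.4\,(X_u+X_v),$$

and $w=0$.

Suppose that $u=v=0$. Then $P\le2\cdot0.33\cdot0.26=0.1716$. Applying (1) first to $a$ and then to $b$ gives

$$r_a\le0.26+\frac{0.1716}{0.495}<0.61,\qquad r_b\le0.26+\frac{0.1716}{1.9\cdot0.39}<0.495 .$$

Hence

$$1.03\,d_b>1.03\cdot0.505>0.52\ge X_u+X_v,$$

and $w=1$.

**The specification is valid.** The nodes of a gate are distinct, so the input forms of a comparator mention none of its own banks. Each later round mentions only banks of the previous round. No form mentions $s$. In a NOR gate, the term $r_{p_u}X_u$ is paid by $p_u$, which has level 16, and $X_u$ mentions only $n_u$. The same holds for $v$. The bill of $b$ mentions only $a$.

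The specification has the source and at most $12\cdot16+2=194$ banks per node. Lemma 1 turns it, in polynomial time, into a non-degenerate network in which only $s$ and $z$ have external assets. Every solution of (W)-$E$ for this network decodes to a solution of the Pure-Circuit instance. By Fact A, (W)-$E$ and (I)-$E$ are PPAD-hard.

## 4. Membership

It suffices to place (I)-$E$ in PPAD on all networks. We follow the capping argument of [1, Theorem 9.1].

Define $\pi:[0,1]^N\to[0,1]^N$ by $\pi_i(x)=1$ for $i\in T$ and $\pi_i(x)=\min(x_i,1-E/2)$ otherwise. Put $G=\Phi\circ\pi$. This map can be evaluated exactly in polynomial time.

On the image of $\pi$, each factor $1-r_k$ is either identically zero or at least $E/2$. So each $\ell_i$ is either identically zero there, in which case $\Phi_i=1$, or at least $\lambda=\mu E/2$, where $\mu$ is the least positive notional.

Let $M$ be the sum of all external assets and notionals. The functions $A_i$ and $\ell_i$ are bounded by $M$ and are $2M$-Lipschitz in the maximum norm. Since $\pi$ is 1-Lipschitz, $G$ is Lipschitz with constant $4M^2/\lambda^2$.

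By Fact B, finding $x$ with $\|G(x)-x\|_\infty\le E/2$ is in PPAD. Put $r=\pi(x)$. For $i\in T$ we have $r_i=1=\Phi_i(r)$. For $i\notin T$,

$$|r_i-\Phi_i(r)|\le|r_i-x_i|+|x_i-G_i(x)|\le E .$$

So $r$ solves (I)-$E$, and hence (W)-$E$. This completes the proof of the theorem. ∎
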